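\documentclass[12pt,reqno]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ \ }
  {\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \NN {\mathcal{N}}
\def \CC {\mathcal{C}}
\def \e {\varepsilon}
\def \g {\gamma}
\def \s {\sigma}
\def \vc {{\rm vc}}
\def \vol {{\rm vol}}
\def \err {{\rm err}}

\begin{document}
\title{Entropy and the Combinatorial Dimension:\\ the Exact Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best exponent and the best scale in the entropy theorem of
Mendelson and Vershynin. A class of functions bounded by $1$ can be
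covered by $(C/t)^{2d}$ balls of radius $t$ in $L_2$, and by
$(C/t)^{pd}$ balls in $L_p$, where $d$ is its shattering dimension at
scale $ct$ and $c$ is any fixed number below $2$. Neither the exponent
nor the range of $c$ can be improved. This extends Haussler's theorem
on $\{0,1\}$-valued classes to all bounded classes.

For convex classes the exponent drops to $d$ in every $L_p$, $p<\infty$,
exactly as in the volumetric bound. We also obtain the optimal exponents
for classes that are not uniformly bounded.
\end{abstract}

\section{Introduction}

A bounded set of dimension $d$ is covered by about $t^{-d}$ balls of a
small radius $t$. To be precise, let $A$ be a class of measurable
functions on a probability space $(\Omega,\mu)$ and let $1\le p<\infty$.
Write $N(A,t,L_p(\mu))$ for the least number of closed balls of radius
$t$ in $L_p(\mu)$, with arbitrary centers, whose union contains $A$. If
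the functions are bounded by $1$ and span a space of dimension
$\dim(A)$, a comparison of volumes gives
\begin{equation}\label{volumetric}
  N(A,t,L_p(\mu))\le\Big(\frac3t\Big)^{\dim(A)},\qquad 0<t<1.
\end{equation}

Most classes of interest have infinite linear dimension, and the right
substitute for it is combinatorial. A set $\s\subset\Omega$ is
{\em $t$-shattered} by $A$ if there is a function $h$ on $\s$ such that,
for each partition $\s=\s_-\cup\s_+$, some $f\in A$ satisfies $f\le h$
on $\s_-$ and $f\ge h+t$ on $\s_+$. The largest size of such a set is
the {\em shattering dimension} $\vc(A,t)$, also called the
fat-shattering dimension. S.~Mendelson and R.~Vershynin \cite{MV} proved
that there are absolute constants $K,c>0$ such that every class bounded
by $1$ satisfies
\begin{equation}\label{MV}
  N(A,t,L_2(\mu))\le\Big(\frac2t\Big)^{K\cdot\vc(A,\,ct)},\qquad 0<t<1.
\end{equation}
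The same holds in $L_p$, with constants depending on $p$.

Both constants in \eqref{MV} matter. The first is the degree of growth
per dimension, for which the argument of \cite{MV} gives a value of
about $10$. The second decides whether the bound says anything at all,
since $\vc(A,\cdot)$ may jump to infinity. Our main result determines
both at once.

\begin{theorem}\label{main}
  Let $1\le p<\infty$ and $0<c<2$. There is a constant $C=C(p,c)$ such
  that, for every class $A$ of functions bounded by $1$ and every
  probability measure $\mu$,
  \begin{equation}\label{exact}
    N(A,t,L_p(\mu))\le\Big(\frac Ct\Big)^{p\cdot\vc(A,\,ct)},
    \qquad 0<t<1.
  \end{equation}
  No such constant exists if $c\ge2$, or if the factor $p$ in the
  exponent is replaced by a smaller number.
\end{theorem}

In particular, \eqref{MV} holds for every $c<2$ with $K=2+o(1)$ as
$t\to0$.

For $\{0,1\}$-valued classes, R.~Dudley \cite{Du} proved \eqref{exact}
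with a logarithmic factor in the base, and D.~Haussler \cite{Ha} removed
that factor. Haussler's theorem also applies to real valued functions,
but with the pseudo-dimension $\sup_{s>0}\vc(A,s)$ in the exponent,
which is often infinite. Bounds involving only a positive scale were
developed in \cite{T}, \cite{ABCH}, \cite{BL}, \cite{MV} and \cite{RV}.
All of them lose at least a constant factor in the exponent.

The scale and the exponent have recently been approached separately.
Aiyer, Mansour, Moran, Shao and Waknine \cite{AMMSW} reached the optimal
scale in $L_\infty$, with a bound depending on $|\Omega|$, and left open
the optimal relation between entropy and dimension in the other $L_p$
norms. Alon, Hanneke, Moran and Waknine \cite{AHMW} then proved that
$\log N(A,\frac\g2+\e,L_2(\mu))\le C\,\vc(A,\g)\log^3(e/\e)$. Shao and
Tao \cite{ST} obtained the bound $(C/t)^{pd}$, even for online covers,
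where $d$ is the {\em sequential} shattering dimension at scale $t/32$.
That dimension dominates $\vc$, and it is infinite already for the
indicators of half-lines. Our proof gives, for $0<\e\le\g$,
\begin{equation}\label{quantitative}
  \log N\big(A,\tfrac\g2+\e,L_p(\mu)\big)
  \le\vc(A,\g)\Big(p\log\frac1\e+C_p\log^2\frac{2\g}{\e}\Big),
\end{equation}
which improves the bound of \cite{AHMW} as well. We do not determine the
exact rate at which $C(p,c)$ grows as $c\to2$; see the end of
Section~\ref{s:proof}.

The factor $p$ in \eqref{exact} is absent from \eqref{volumetric}. It
turns out that convexity removes it.

\begin{theorem}\label{convex}
  Let $1\le p<\infty$ and $0<c<2$. For every convex class $A$ of
  functions bounded by $1$ and every probability measure $\mu$,
  $$
  N(A,t,L_p(\mu))\le\Big(\frac Ct\Big)^{\vc(A,\,ct)},\qquad 0<t<1,
  $$
  where $C$ depends only on $p$ and $c$.
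\end{theorem}

Geometrically, a convex body in $[-1,1]^n$ is covered by $(C/t)^d$
Euclidean balls of radius $t\sqrt n$, where $d$ is the largest dimension
of a coordinate projection of the body that contains a translate of
$[0,ct]^d$. The cube $[-1,1]^d$ shows that this exponent is optimal.

M.~Rudelson and R.~Vershynin \cite{RV} showed that the entropy
$\log N$ is bounded by a multiple of $\vc(A,ct)$, for a small $c$, when
the dimension decays regularly: $\vc(A,as)\le\frac12\vc(A,s)$ for some
$a>1$ and all $s$. Our last result contains this theorem and gives the
best leading constant for an arbitrary rate of decay.

\begin{theorem}\label{scales}
  Let $1\le p<\infty$, $0<c<2$ and $\delta>0$. For every class
  $A\subset L_p(\mu)$ and every $t>0$,
  $$
  \log N(A,t,L_p(\mu))
  \le(p+\delta)\int_{ct}^\infty\vc(A,s)\,\frac{ds}{s}+C\,\vc(A,ct),
  $$
  where $C$ depends only on $p$, $c$ and $\delta$.
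\end{theorem}

Theorem \ref{main} is proved in Section \ref{s:proof}.
Section \ref{s:applications} treats unbounded classes and convex
classes. We close the introduction with an outline of the main argument.

Let $d=\vc(A,\g)$. A {\em cut} is a vertical segment of length $\g$
placed over a point of $\Omega$. Given a separated set of functions,
throw about $d/\g$ cuts at random and discard every function whose graph
passes through one of them. A function survives with probability
$e^{-O(d)}$, a loss which affects only the constant $C$. The survivors
lie above or below each cut, so they form a two-valued class of
Vapnik-Chervonenkis dimension at most $d$, and Haussler's argument
applies. This settles the case $p=1$ for small $c$.

For $p>1$ one needs $d/\g^p$ cuts, and too few functions survive them
all. We therefore use the cuts in rounds. Once the functions are known
to be close to some $g$ in $L_{q-1}$, we thin out the cuts near the
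graph of $g$. The loss is again $e^{O(d)}$, and the functions that are
still not told apart are close in $L_q$. If the sign patterns of each
round were counted separately, the exponents would add up. Instead we
charge all rounds to one quantity, the expected number of shattered sets
of cuts. The idea of counting shattered sets goes back to \cite{Pa},
\cite{ABCH} and \cite{MV}.

The last round essentially confines the class to a few strips of height
comparable to $\g$. Inside a strip, the radius can be brought close to
$\g/2$ at a cost that does not depend on $t$.

\section{The Proof of Theorem \ref{main}}\label{s:proof}

We write $\|\cdot\|_p$ for the norm of $L_p(\mu)$, $a_+$ for
$\max(a,0)$, and $C_p$ for constants that depend only on $p$. We will
prove a stronger statement, in which the main part of the error is
bounded pointwise.

\begin{theorem}\label{strong}
  Let $A$ be a class of functions with values in $[0,1]$, let
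  $0<\e\le\g$ and $d=\vc(A,\g)<\infty$. There is a set of functions
  $\NN$ with
  $$
  \log|\NN|\le pd\log\frac1\e+C_p\,d\log^2\frac{2\g}{\e}
  $$
  such that every $f\in A$ satisfies
  $\big\|(|f-h|-\g/2)_+\big\|_p\le\e$ for some $h\in\NN$.
\end{theorem}

Two classical facts will be used. The first is the Sauer-Shelah lemma
\cite{Sa}, and the second is due to Haussler, Littlestone and Warmuth
\cite{HLW}.

\begin{lemma}\label{classical}
  Let $X\subset\{-,+\}^m$ have Vapnik-Chervonenkis dimension at most
  $d$. Then

  {\rm (i)} $|X|\le\sum_{k\le d}\binom mk$;

  {\rm (ii)} at most $d|X|$ unordered pairs of points of $X$ differ in
  exactly one coordinate.
\end{lemma}

Recall also that $\sum_{k\le d}m^k/k!\le(em/d)^d$ for $m\ge d\ge1$.

A {\em Poisson process} with a finite intensity measure $\nu$, of total
mass $|\nu|$, is a list of independent points with law $\nu/|\nu|$,
whose length is a Poisson variable with mean $|\nu|$. It avoids a set
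$E$ with probability $e^{-\nu(E)}$, and the union of independent Poisson
processes is a Poisson process whose intensity is the sum of theirs. If
$V$ is a Poisson process with intensity $\nu$ and $H\ge0$, then
\begin{equation}\label{mecke}
  \E\int H(V,u)\,d\nu(u)=\E\sum_{u\in V}H(V\setminus u,u)
\end{equation}
by Mecke's formula (\cite{LP}, Theorem 4.1).

\subsection*{Counting shattered cuts}

Fix $\g>0$, an integer $d\ge1$ and a finite class $F$ with
$\vc(F,\g)\le d$. In this subsection and the next one, $F$ need not be
bounded.

\begin{definition}
  A {\em cut} is a triple $u=(x,y,s)$ with base point $x\in\Omega$,
  level $y\in\R$ and width $s\ge\g$. A function $f$ is {\em above} $u$
  if $f(x)\ge y+s/2$ and {\em below} $u$ if $f(x)\le y-s/2$. Otherwise
  $f$ {\em meets} $u$.
\end{definition}

For $B\subset F$, let $B_u^+$ and $B_u^-$ consist of the functions in
$B$ that are above and below $u$ respectively. Given a list of cuts
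$V=(u_1,\dots,u_k)$, the {\em cells} of $B$ are the nonempty sets of the
form
$$
B\cap B_{u_1}^{\pm}\cap\dots\cap B_{u_k}^{\pm}.
$$
Denote their collection by $\CC(B,V)$. Each cell has its own sign
vector, and a function that meets a cut of $V$ lies in no cell. The list
$V$ is {\em shattered} by $B$ if there are $2^k$ cells. We then write
$\chi(B,V)=1$, and otherwise $\chi(B,V)=0$. The empty list is shattered
by every nonempty class.

Two cuts with the same base point cannot be shattered, since one of the
patterns $(+,-)$, $(-,+)$ is impossible. So the base points of a
shattered list are distinct and form a $\g$-shattered set. Hence
{\em a shattered list has length at most $d$}, and the sign vectors of
the cells always have Vapnik-Chervonenkis dimension at most $d$.

If a list $S$ is shattered by one of $B_u^\pm$, it is shattered by $B$.
If it is shattered by both, then $B$ shatters $S\cup u$. Thus
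\begin{equation}\label{split}
  \chi(B_u^+,S)+\chi(B_u^-,S)\le\chi(B,S)+\chi(B,S\cup u).
\end{equation}

For a finite measure $\Lambda$ on the set of cuts, put
$$
\Phi_\Lambda(B)=\sum_{k=0}^d\frac1{k!}\int\chi(B,S)\,d\Lambda^{k}(S).
$$
This is the expected number of sublists shattered by $B$ in a Poisson
process with intensity $\Lambda$. It is nondecreasing in $B$ and in
$\Lambda$. For nonempty $B$ we have $\Phi_\Lambda(B)\ge\Phi_0(B)=1$ and
\begin{equation}\label{potential}
  \Phi_\Lambda(B)\le\big(e|\Lambda|/d\big)^d
  \qquad\text{if }|\Lambda|\ge d.
\end{equation}

\begin{lemma}\label{cells}
  If $V$ is a Poisson process of cuts with intensity $\nu$, then
  $$
  \E\sum_{D\in\CC(B,V)}\Phi_\Lambda(D)\le\Phi_{\Lambda+\nu}(B).
  $$
\end{lemma}

\begin{proof}
Let $n(B,U)$ be the number of sublists of a list $U$ shattered by $B$.
Summing \eqref{split} over these sublists gives
$n(B_u^+,U)+n(B_u^-,U)\le n(B,U\cup u)$. By induction on the length of
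$V$,
$$
\sum_{D\in\CC(B,V)}n(D,U)\le n(B,U\cup V).
$$
Now let $U$ be a Poisson process with intensity $\Lambda$, independent
of $V$, and take expectations.
\end{proof}

\subsection*{Localization}

For a measure $\nu$ on the cuts, let $m_\nu(f)$ be the measure of the
cuts that $f$ meets. Let $\Delta_\nu(f,g)$ be the measure of the cuts
that {\em separate} $f$ and $g$, in the sense that one of the two is
above the cut and the other is below.

The next lemma is the key to the proof. It passes to a subclass of small
radius while nearly preserving the ratio of the cardinality to $\Phi$.
The use of Lemma \ref{classical}(ii) follows Haussler \cite{Ha} and
Chazelle \cite{Ch}.

\begin{lemma}\label{localization}
  Let $B\subset F$ be nonempty, let $\nu\le\Lambda$ be finite measures
  on the cuts, and let $k\ge0$. Assume that $m_\nu(f)\le L$ for all
  $f\in B$. Then there are $B'\subset B$ and $g\in B'$ such that
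  $\Delta_\nu(f,g)\le4d$ for all $f\in B'$, and
  $$
  \frac{|B|}{\Phi_{(k+1)\Lambda}(B)}
  \le2e^L\,\frac{|B'|}{\Phi_{k\Lambda}(B')}.
  $$
\end{lemma}

\begin{proof}
For every nonempty $D\subset B$,
$$
\frac1{|D|}\sum_{f,g\in D}\Delta_\nu(f,g)
=\frac2{|D|}\int|D_u^+|\,|D_u^-|\,d\nu(u).
$$
We can therefore fix $g_D\in D$ with
\begin{equation}\label{center}
  \sum_{f\in D}\Delta_\nu(f,g_D)
  \le2\int\min\big(|D_u^+|,|D_u^-|\big)\,d\nu(u).
\end{equation}
Put $D'=\{f\in D:\Delta_\nu(f,g_D)\le4d\}$. This set contains $g_D$.

Let $V$ be a Poisson process with intensity $\nu$. The expected number
of functions that lie in a cell is
$$
Z=\E\sum_{D\in\CC(B,V)}|D|=\sum_{f\in B}e^{-m_\nu(f)}\ge e^{-L}|B|.
$$
By \eqref{center} and \eqref{mecke},
\begin{equation}\label{edges}
  \E\sum_{D\in\CC(B,V)}\ \sum_{f\in D}\Delta_\nu(f,g_D)
  \le2\,\E\sum_{u\in V}\ \sum_{D\in\CC(B,V\setminus u)}
     \min\big(|D_u^+|,|D_u^-|\big).
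\end{equation}
The double sum on the right is the sum of $\min(|D_1|,|D_2|)$ over the
pairs of cells $D_1,D_2\in\CC(B,V)$ whose sign vectors differ in exactly
one coordinate. Apply Lemma \ref{classical}(ii) to the cells of size at
least $l$, and add over $l=1,2,\dots$. This bounds the double sum by
$d\sum_{D\in\CC(B,V)}|D|$. So \eqref{edges} is at most $2dZ$, and
Markov's inequality gives
$$
\E\sum_{D\in\CC(B,V)}|D'|\ge Z/2.
$$
Among all the sets $D'$, let $B'$ be one for which the ratio
$|D'|/\Phi_{k\Lambda}(D')$ is largest. By Lemma \ref{cells},
$$
\frac Z2
\le\frac{|B'|}{\Phi_{k\Lambda}(B')}\,
   \E\sum_{D\in\CC(B,V)}\Phi_{k\Lambda}(D)
\le\frac{|B'|}{\Phi_{k\Lambda}(B')}\,\Phi_{(k+1)\Lambda}(B),
$$
as required.
\end{proof}

We will apply the lemma $n$ times in succession, starting from $F$, with
$k=n-1,\dots,0$. The measure $\Lambda$ and the number $L$ stay fixed,
while each $\nu\le\Lambda$ may depend on the outcome of the previous
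round. If the last class consists of one function, then
\begin{equation}\label{iterate}
  |F|\le(2e^L)^n\,\Phi_{n\Lambda}(F).
\end{equation}

\subsection*{From $L_1$ to $L_p$}

\begin{proposition}\label{packing}
  Let $0<\e\le\g\le1$. There is a number $R=R(p,\g,\e)$, with
  $\g\le R\le C_p\,\g(\g/\e)^p$, for which the following holds. Let $F$
  be a finite class with values in $[0,1]$ and $\vc(F,\g)\le d$, where
  $d\ge1$. If
  \begin{equation}\label{separated}
    \big\|(|f-g|-R)_+\big\|_p>\e
    \qquad\text{for all distinct }f,g\in F,
  \end{equation}
  then $|F|\le(C_p/\e)^{pd}$.
\end{proposition}

\begin{proof}
We use only cuts of width $\g$ with levels in $[0,1]$, and describe
measures by their densities with respect to $d\mu(x)\,dy$. Over a point
$x$, the levels of the cuts that $f$ meets lie within $\g/2$ of $f(x)$.
The levels of the cuts that separate $f$ and $g$ form an interval of
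length $(|f(x)-g(x)|-\g)_+$. Note also that for a measurable set
$I\subset\R$, $a\in\R$ and $q\ge1$,
\begin{equation}\label{rearrange}
  \int_I|y-a|^{q-1}\,dy\ge\frac2q\Big(\frac{|I|}2\Big)^q
  \ge\Big(\frac{|I|}4\Big)^q.
\end{equation}

Let $\Lambda$ have the constant density $\lambda=4^{p+1}d\,\e^{-p}$.
Put $n=\lceil p\rceil$, $q_j=\min(j,p)$ and $r_j=18^j\g$. We apply
Lemma \ref{localization} $n+1$ times with $L=d$. The first $n$ rounds
will produce classes $F=B_0\supset B_1\supset\dots\supset B_n$ and
functions $g_j\in B_j$ such that, for $1\le j\le n$,
\begin{equation}\label{radius}
  \big\|\,|f-g_j|+\g\,\big\|_{q_j}\le r_j
  \qquad\text{for all }f\in B_j.
\end{equation}

Choose $g_0\in F$ arbitrarily. In round $j$, write $q=q_j$ and let $\nu$
have the density
$$
d\,r_{j-1}^{-q}\,|y-g_{j-1}(x)|^{q-1}.
$$
This is at most $d\g^{-p}$, so $\nu\le\Lambda$. For $f\in B_{j-1}$,
$$
m_\nu(f)\le d\,\g\,r_{j-1}^{-q}\int\big(|f-g_{j-1}|+\g\big)^{q-1}d\mu
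\le\frac{d\g}{r_{j-1}}\le d.
$$
The middle inequality is trivial for $j=1$. For $j>1$ it follows from
\eqref{radius} for the previous round, because $q-1\le q_{j-1}$. The
lemma now yields $B_j$ and $g_j$, and by \eqref{rearrange} every
$f\in B_j$ satisfies
$$
4d\ge\Delta_\nu(f,g_j)
\ge d\,(4r_{j-1})^{-q}\int\big(|f-g_j|-\g\big)_+^q\,d\mu.
$$
Hence the norm in \eqref{radius} is at most $16r_{j-1}+2\g\le r_j$.

In the last round, put $\rho=\lambda\g r_n^p/d$ and $R=\g+2\rho$. Let
$\nu$ have the density $\lambda|y-g_n(x)|^{p-1}$ where
$|y-g_n(x)|\ge\rho$, and zero elsewhere. Again $\nu\le\Lambda$. The
density is at most $\lambda\rho^{-1}|y-g_n(x)|^p$, so \eqref{radius}
gives $m_\nu(f)\le\lambda\g r_n^p/\rho=d$ for $f\in B_n$. The lemma
yields $B'$ and $g$. By \eqref{rearrange}, every $f\in B'$ satisfies
$$
4d\ge\Delta_\nu(f,g)\ge\lambda\,4^{-p}\int\big(|f-g|-R\big)_+^p\,d\mu,
$$
that is, $\|(|f-g|-R)_+\|_p\le\e$. By \eqref{separated}, $B'=\{g\}$.
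Now \eqref{iterate} and \eqref{potential} give
$|F|\le(2e^d)^{n+1}\big(e(n+1)\lambda/d\big)^d\le(C_p/\e)^{pd}$.
\end{proof}

\subsection*{Reaching the optimal scale}

It remains to reduce $R$ to $\g/2$, and for this a cruder estimate is
enough. The next lemma can be deduced from the covering theorem for
partial binary classes in \cite{AHMW}, Theorem 2.4. We give a short
proof for completeness. It uses a majority vote of shattered sets, as in
\cite{Han} and \cite{AHHM}, and then rounds a fractional cover, as in
\cite{AHMW}.

\begin{lemma}\label{halving}
  Let $F$ be a finite class with values in $[0,1]$ and
  $\vc(F,\g)\le d$, where $d\ge1$, and let $0<\eta\le1/2$. There is a
  set of at most $\exp(Cd\log^2(1/\eta))$ functions with values in
  $[0,1]$ such that every $f\in F$ satisfies
  $\|(|f-h|-\g/2)_+\|_1\le3\eta$ for some $h$ in this set. Here $C$ is
  an absolute constant.
\end{lemma}

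\begin{proof}
Let $\nu$ be the probability measure $d\mu(x)\,dy$ on the cuts of width
$\g$ with levels in $[0,1]$. Put $\Lambda=(2d/\eta)\nu$ and
$\Phi=\Phi_\Lambda$. A {\em guess} is a measurable map $\phi$ from these
cuts to $\{-,+\}$, and its error on $f$ is
$\err(f,\phi)=\nu\{u:f\in F_u^{-\phi(u)}\}$.

Let $B\subset F$ be nonempty. By \eqref{split},
$\Phi(B_u^+)+\Phi(B_u^-)\le\Phi(B)+\Psi(u)$, where
$$
\Psi(u)=\sum_{k=0}^{d-1}\frac1{k!}\int\chi(B,S\cup u)\,d\Lambda^k(S).
$$
Comparing terms, we see that $\int\Psi\,d\Lambda\le d\,\Phi(B)$. Hence
$\Psi\le\Phi(B)/2$ outside a set $E_B$ with $\nu(E_B)\le\eta$. Let
$\phi_B(u)$ be a sign for which $\Phi(B_u^\pm)$ is largest, and put
$B[u]=B_u^{-\phi_B(u)}$. Then $\Phi(B[u])\le\frac34\Phi(B)$ for
$u\notin E_B$.

We claim that if $\Phi(B)<(4/3)^l$ for an integer $l\ge0$, then there is
a random guess $\phi$, taking finitely many values, such that
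\begin{equation}\label{fractional}
  \P\{\err(f,\phi)\le2\eta\}\ge(\eta/2)^l
  \qquad\text{for all }f\in B.
\end{equation}
The claim is vacuous for empty $B$, and hence for $l=0$. For the
induction step, take $\phi=\phi_B$ with probability $1/2$. Otherwise
draw $u$ from $\nu$; use the random guess for $B[u]$ if $u\notin E_B$,
and $\phi_B$ if $u\in E_B$. If $\err(f,\phi_B)\le2\eta$, the first
option succeeds. If not, then $u\notin E_B$ and $f\in B[u]$ with
probability at least $\eta$. This proves the claim. By
\eqref{potential}, it applies to $B=F$ with $l\le Cd\log(1/\eta)$.

Let $\phi_1,\dots,\phi_N$ be independent copies of the random guess for
$F$, and let $\xi_i$ be independent random signs. Let $\psi$ equal $0$
on $(-\infty,2\eta]$, equal $1$ on $[3\eta,\infty)$, and be linear in
between. Symmetrization and the contraction principle (\cite{LT},
Lemma 6.3 and Theorem 4.12) give
$$
\E\max_{f\in F}\Big|\frac1N\sum_i\psi(\err(f,\phi_i))
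   -\E\,\psi(\err(f,\phi))\Big|
\le\frac4{\eta N}\,\E\max_{f\in F}\Big|\sum_i\xi_i\,\err(f,\phi_i)\Big|.
$$
The last maximum is at most
$\sum_{\pm}\int\big|\sum_i\xi_i\mathbf 1_{\{\phi_i(u)=\pm\}}\big|\,d\nu(u)$,
whose expectation is at most $2\sqrt N$. Choose the least $N$ with
$8/(\eta\sqrt N)<(\eta/2)^l$, so that $\log N\le Cd\log^2(1/\eta)$. By
\eqref{fractional}, $\E\,\psi(\err(f,\phi))\le1-(\eta/2)^l$. Hence for
some realization, every $f\in F$ has an index $i$ with
$\err(f,\phi_i)<3\eta$.

Finally, let $h_i(x)$ be the length of the set of levels over $x$ at
which $\phi_i=+$. The function $f$ is above the cuts with
$y\le f(x)-\g/2$ and below those with $y\ge f(x)+\g/2$. So
$|f(x)-h_i(x)|-\g/2$ is at most the length of the set of levels over $x$
at which $\phi_i$ errs on $f$. Integration over $x$ completes the proof.
\end{proof}

Denote by $T_R$ the truncation to the interval $[-R,R]$. It does not
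increase the shattering dimension. Indeed, if $T_Rf(x)\le h$ and
$T_Rg(x)\ge h+s$ with $s>0$, then $-R\le h<h+s\le R$, so $f(x)\le h$ and
$g(x)\ge h+s$.

\medskip

\begin{proof}[Proof of Theorem \ref{strong}]
We may look for centers with values in $[0,1]$. Such functions form a
weakly compact subset of $L_2(\mu)$. Those that serve a given $f$ form a
closed convex set, which is therefore weakly closed. By the finite
intersection property, applied to tuples of centers, it suffices to
treat a finite class $A$. If $d=0$, the single function
$\frac12(\max_{f\in A}f+\min_{f\in A}f)$ will do. So let $d\ge1$, which
forces $\g\le1$.

Let $F$ be a maximal subset of $A$ satisfying \eqref{separated}. By
Proposition \ref{packing}, $|F|\le(C_p/\e)^{pd}$. For each $g\in F$,
rescale the class $\{T_R(f-g):f\in A\}$ to $[0,1]$ and apply
Lemma \ref{halving} at scale $\g/2R$ with $\eta=\frac13(\e/2R)^p$. Since
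$\|v\|_p^p\le\|v\|_1$ when $|v|\le1$, we obtain a set $\NN_g$ with
$\log|\NN_g|\le C_p\,d\log^2(2\g/\e)$ such that every $f\in A$ has an
$h\in\NN_g$ with
$$
\big\|(|T_R(f-g)-h|-\g/2)_+\big\|_p\le\e.
$$
By the maximality of $F$, every $f\in A$ also has a $g\in F$ with
$\|f-g-T_R(f-g)\|_p\le\e$. Thus the functions $g+h$, where $g\in F$ and
$h\in\NN_g$, approximate $A$ as required with error $2\e$. Replace $\e$
by $\e/2$.
\end{proof}

Applying Theorem \ref{strong} to the class $(A+1)/2$ gives
\eqref{quantitative}. The choice $\g=ct$ and $\e=t\min(c,1-c/2)$ then
gives \eqref{exact}.

\subsection*{Optimality}

One example proves both of the remaining assertions of
Theorem \ref{main}.

\begin{proposition}\label{lower}
  Let $d\ge1$ and $0\le a<t\le1/8$. There are a probability space and a
  class $A$ bounded by $1$ such that $\vc(A,s)\le d$ for all $s>2a$, and
  $$
  N(A,t,L_p(\mu))\ge\big(C_p(t^p-a^p)\big)^{-d}.
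  $$
\end{proposition}

\begin{proof}
Let $\Omega=\{1,\dots,d\}\times[0,1]$ with the uniform measure. For
$z\in[0,1]^d$ put $g_z(i,x)=\frac12\mathbf 1_{\{x\le z_i\}}$. Let $A$
consist of all functions $g_z+a\xi_n$, where $\xi_n(x)$ is the $n$-th
Rademacher function. A set that is $s$-shattered by $A$ is
$(s-2a)$-shattered by the functions $g_z$, so it has at most one point
for each $i$.

Consider a finite cover of $A$ by balls of radius $t$. For each $z$,
some ball contains $g_z+a\xi_n$ for infinitely many $n$; assign $z$ to
it. Let $h$ be its center and $w=g_z-h$. Since $\int v\xi_n\,d\mu\to0$
for all $v\in L_1(\mu)$,
$$
t^p\ge\int\frac{|w+a|^p+|w-a|^p}2\,d\mu\ge\int\max(|w|,a)^p\,d\mu,
$$
where the second inequality holds by convexity. As
$a^p\le\frac12 4^{-p}$, this implies
$\mu\{|w|\ge1/4\}\le2\cdot4^p(t^p-a^p)$. At a point where
$g_z\ne g_{z'}$, one of the two is at distance at least $1/4$ from $h$.
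So if $z$ and $z'$ are assigned to the same ball, then
$$
\frac1d\sum_i|z_i-z_i'|\le r:=4^{p+1}(t^p-a^p).
$$
The points assigned to one ball thus lie in a set of volume
$(2dr)^d/d!\le(2er)^d$, and there are at least $(2er)^{-d}$ balls.
\end{proof}

Taking $a=0$ and $t\to0$ shows that the factor $p$ in \eqref{exact}
cannot be lowered. Fixing $t$ and letting $a\to t$ shows that no bound
holds for $c\ge2$. This completes the proof of Theorem \ref{main}.

\medskip

\noindent{\bf Remarks.} 1. The squared logarithm in Theorem \ref{strong}
is necessary. By the lower bound in \cite{AHMW}, Theorem 2.4, for small
$\eta$ there is a class with values in $\{0,\frac12,1\}$ and
$\vc(A,\frac34)=d$ with the following property: one needs
$\exp(c_0d\log^2(1/\eta))$ binary functions to predict the values $0$
and $1$ of each member outside a set of measure $\eta$. Rounding the
functions in $\NN$, with $\g=3/4$, gives such predictions for
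$\eta=8\e$.

2. For ordinary covering numbers a gap remains as $c\to2$. The best
constant in \eqref{exact} is at least a multiple of $(2-c)^{-1/p}$ by
Proposition \ref{lower}, and at most $\exp(C_p\log^2\frac4{2-c})$ by
\eqref{quantitative}. We do not know whether the lower bound is the true
order.

\section{Applications: Unbounded Classes and Convexity}
\label{s:applications}

Rudelson and Vershynin \cite{RV} extended \eqref{MV} to classes bounded
in $L_q$, $q>p$, with unspecified constants. Theorem \ref{main} gives
the exact exponent there too.

\begin{corollary}\label{Lq}
  Let $1\le p<q<\infty$ and $0<c<2$. If $\|f\|_q\le1$ for all $f\in A$,
  then
  $$
  N(A,t,L_p(\mu))\le\Big(\frac Ct\Big)^{\frac{pq}{q-p}\vc(A,\,ct)},
  \qquad 0<t<1,
  $$
  where $C=C(p,q,c)$. The factor $pq/(q-p)$ cannot be lowered.
\end{corollary}

\begin{proof}
Fix $c'\in(c,2)$, and put $\eta=1-c/c'$ and $R=(\eta t)^{-p/(q-p)}$.
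Then $\|f-T_Rf\|_p^p\le R^{p-q}=(\eta t)^p$. It remains to apply
Theorem \ref{main} to $R^{-1}T_RA$, with radius $(1-\eta)t/R$ and with
$c'$ in place of $c$.

For the last assertion, split $\Omega$ into $m$ sets $E_i$ of equal
measure. The functions $m^{1/q}\mathbf 1_{E_i}$ have shattering
dimension at most $1$ at every scale, and no two of them lie in a ball
of radius $\frac12m^{1/q-1/p}$.
\end{proof}

To prove Theorem \ref{scales} we will use cuts of different widths. The
bound \eqref{potential} must then be replaced by a finer one, which
rests on a volume estimate. We view subsets of $\R^k$ as classes of
functions on $\{1,\dots,k\}$.

\begin{lemma}\label{volume}
  For every compact set $Y\subset\R^k$ and every $\delta>0$,
  $$
  \log\vol(Y)\le(1+\delta)\int_1^\infty\vc(Y,s)\,\frac{ds}s+C(\delta)\,k.
  $$
\end{lemma}

\begin{proof}
Put $s_j=e^{j^2}$ and $\g_j=s_j/j^2$. For each $j\ge2$ and each
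coordinate, place cuts of width $\g_j$ periodically with period $s_j$,
using independent uniform shifts. A given point meets none of the cuts
with probability $\prod_{j\ge2}(1-j^{-2})^k=2^{-k}$. Fix the shifts so
that the set $Y'$ of such points in $Y$ has volume at least
$2^{-k}\vol(Y)$.

The points of $\R^k$ that meet no cut of width $\g_j$ form a union of
disjoint cubes of side less than $s_j$; call them $j$-cubes. Let $Q$ be
a cube of side at most $s_{j+1}$. The $j$-cubes that intersect
$Y'\cap Q$ are told apart by their signs on at most $m=2ke^{2j+1}$ cuts.
These sign vectors have Vapnik-Chervonenkis dimension at most
$v_j=\vc(Y,\g_j)$. By Lemma \ref{classical}(i), their number is at most
$z^{-v_j}e^{mz}$ for any $0<z\le1$. With $z=j^{-2}e^{-2j-1}$ this equals
$$
\exp\big(v_j(2j+1+2\log j)+2k/j^2\big).
$$
There is $j_0=j_0(\delta)\ge2$ such that
$2j+1+2\log j\le(1+\delta)\log(\g_j/\g_{j-1})$ for $j\ge j_0$. Also
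$v_j\log(\g_j/\g_{j-1})\le\int_{\g_{j-1}}^{\g_j}\vc(Y,s)\,ds/s$. Start
from a cube that contains $Y$ and multiply these bounds down to $j=j_0$.
Since a $j_0$-cube has volume at most $s_{j_0}^k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scales}]
In this proof, constants depend only on $p$, $c$ and $\delta$. By
scaling, assume that $ct=1$. We may also assume that $d=\vc(A,1)$ and
$J=\int_1^\infty\vc(A,s)\,ds/s$ are finite. Then $\vc(A,b)=0$ for some
$b>\max(1,t)$, so the class is bounded by $b$ after we subtract one of
its members. If $d=0$, one ball suffices by Theorem \ref{main}. Let
$d\ge1$ and $q=p+\delta$.

We will find a constant $M>t$ such that every finite $F\subset A$ whose
mutual $L_q$-distances exceed $M$ satisfies
\begin{equation}\label{crude}
  \log|F|\le(p+4\delta)J+Cd.
\end{equation}
This is enough. Indeed, a maximal such $F$ covers $A$ by $L_q$-balls of
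radius $M$. By Corollary \ref{Lq}, the part of $A$ in each of them is
covered by $C^d$ balls of radius $t$ in $L_p$. The theorem follows on
replacing $\delta$ by $\delta/4$.

\smallskip

{\em Step 1: localization.} Choose $0<\theta<1$ so that
$\beta:=(q-1)/(1-\theta)\le q-1+\delta$. For each integer $j\ge0$ with
$2^j\le3b$, let $\Lambda$ have the density $d\,2^{(j+1)\beta}$ on the
cuts of width $2^j$ with levels in $[-b,b]$. Fix exponents
$1=a_1<\dots<a_n=q$ with $a_{i+1}\le a_i+\theta$, and put $M_1=5$,
$M_{i+1}=2M_i+17$. We apply Lemma \ref{localization} $n$ times, with
$\g=1$, to obtain classes $B_i$ and functions $g_i\in B_i$ such that
$$
\|f-g_i\|_{a_i}\le M_i\qquad\text{for all }f\in B_i.
$$

In the first round let $\nu$ have density $d$ on the cuts of width $1$.
Then $m_\nu\le d$, and $\Delta_\nu(f,g_1)\le4d$ gives
$\|f-g_1\|_1\le5$.

In round $i+1$, write $a=a_{i+1}$ and $\rho(x,y)=1+|y-g_i(x)|$. To each
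$(x,y)\in\Omega\times[-b,b]$ attach the cut whose width is the largest
power of $2$ not exceeding $\rho^{1-\theta}$. Let $\nu$ have the density
$d\rho^{a-1}$ on these cuts. If the width is $2^j$, then
$\rho^{a-1}\le2^{(j+1)\beta}$, so $\nu\le\Lambda$.

Put $\rho_f=1+|f-g_i|$. If $f$ meets the cut at $(x,y)$, then
$|y-f(x)|<\frac12\rho^{1-\theta}\le\frac12\rho$, and hence
$\rho<2\rho_f(x)$. Therefore, for $f\in B_i$,
$$
m_\nu(f)\le d\int(2\rho_f)^{a-\theta}\,d\mu\le d\,(2+2M_i)^q\le Cd.
$$
The lemma yields $B_{i+1}$ and $g=g_{i+1}$. For $f\in B_{i+1}$ put
$\rho_*=\max(\rho_f,\rho_g)$. The cuts with levels between $f(x)$ and
$g(x)$ have width at most $\rho_*(x)^{1-\theta}$. So \eqref{rearrange}
gives
$$
4d\ge\Delta_\nu(f,g)
\ge d\,4^{-a}\int\big(|f-g|-\rho_*^{1-\theta}\big)_+^a\,d\mu.
$$
Since $\rho_*\ge1$ and $a(1-\theta)\le a_i\le a$, we have
$\|\rho_*^{1-\theta}\|_a\le\|\rho_*\|_{a_i}\le1+2M_i$. Thus
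$\|f-g\|_a\le17+2M_i$, as claimed.

Take $M>\max(M_n,t)$. Then $B_n=\{g_n\}$, and \eqref{iterate} gives
$|F|\le C^d\,\Phi_{n\Lambda}(F)$.

\smallskip

{\em Step 2: counting.} Suppose that $F$ shatters a list of cuts with
widths $2^{j_1},\dots,2^{j_k}$. At most $\vc(A,s)$ of these widths are
at least $s$. Integrating this against $ds/s$ over $[1,\infty)$, we get
$2^{\sum j_i}\le e^J$. Summing over the tuples with this property,
$$
\sum_{(j_i)}2^{\beta\sum j_i}
\le e^{(\beta+\delta)J}\sum_{(j_i)}2^{-\delta\sum j_i}
\le e^{(\beta+\delta)J}C^k.
$$

Now fix the base points $x_1,\dots,x_k$. Let $Y$ be the compact set of
all $y\in\R^k$ for which $F$ shatters the list of cuts $(x_i,y_i,1)$.
The level vector of any shattered list with these base points lies in
$Y$. For every $y\in Y$, some $f\in F$ lies beyond $y$ in any prescribed
directions, so $\vc(Y,s)\le\vc(A,s)$ for all $s$. By Lemma \ref{volume},
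$\vol(Y)\le e^{(1+\delta)J}C^k$. Altogether,
$$
\Phi_{n\Lambda}(F)
\le e^{(\beta+1+2\delta)J}\sum_{k}\frac{(Cd)^k}{k!}
\le e^{(p+4\delta)J+Cd},
$$
which proves \eqref{crude}.
\end{proof}

\noindent{\bf Remarks.} 1. The constant $p$ in Theorem \ref{scales} is
needed for every rate of decay. Given $s_1,\dots,s_d\ge ct$, let $A$
consist of the functions $s_i\mathbf 1_{\{x\le z_i\}}$ on the space of
Proposition \ref{lower}. Then $\vc(A,s)=|\{i:s_i\ge s\}|$, and the same
volume argument gives
$$
\log N(A,t,L_p(\mu))\ge\sum_i\log\frac{s_i^p}{2e(2t)^p}
\ge p\int_{ct}^\infty\vc(A,s)\,\frac{ds}s-C(p,c)\,d.
$$

2. One cannot take $\delta=0$, at least for $p=1$. Let $A\subset\R^d$ be
the union of the boxes $\prod_i(2^{\pi(i)-1},2^{\pi(i)}]$ over all
permutations $\pi$, and let $\mu$ be uniform. Then
$\vc(A,s)\le|\{1\le j\le d:2^j\ge s\}|$. By comparing volumes,
$\log N(A,1,L_1(\mu))$ exceeds $\int_1^\infty\vc(A,s)\,ds/s$ by at least
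$\log d!-d\log(4e)$.

\medskip

We finish with convex classes. Recall that if a convex class
$s$-shatters a finite set $\tau$ with level function $h$, then its
restriction to $\tau$ contains the cube $h+[0,s]^\tau$. Otherwise a
linear functional would separate a point of the cube from the convex
hull of the $2^{|\tau|}$ shattering functions. This is impossible, as
one sees by taking the function whose pattern matches the signs of the
coefficients.

The plan is to select a coordinate projection of nearly maximal
normalized volume. That projection accounts for the factor $t^{-d}$. An
argument of Rogers and Shephard \cite{RS} will show that its fibers are
small enough for Theorem \ref{scales} to cover each by $C^d$ balls.

\medskip

\begin{proof}[Proof of Theorem \ref{convex}]
Let $\g=ct<2$ and $d=\vc(A,\g)$. By Theorem \ref{main} we may assume
that $1\le d<\infty$. For a finite set $\s\subset\Omega$, let $P_\s$ be
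the restriction to $\s$, and put
$$
K_\s=P_\s A+[-\g,\g]^\s,\qquad
W(\s)=\frac{\vol(K_\s)}{(6\g)^{|\s|}},\qquad W(\emptyset)=1.
$$
The set $K_\s$ is convex and $\vc(K_\s,3\g)\le d$. Call $\s$ {\em good}
if $W(\s)\ge W(\s')$ for all $\s'\subset\s$. We claim that a good set of
size $k$ satisfies
\begin{equation}\label{good}
  k\le2d\qquad\text{and}\qquad\vol(K_\s)\le(3\g)^k(4e/\g)^d.
\end{equation}

This is clear for $k=0$. Otherwise, let $X$ be the intersection of
$K_\s$ with a uniformly shifted copy of the lattice $3\g\Z^\s$, so that
$\E|X|=(3\g)^{-k}\vol(K_\s)$. By convexity, the expected number of pairs
of lattice neighbors in $X$ in the direction $i\in\s$ is at least
$$
(3\g)^{-k}\big(\vol(K_\s)-3\g\,\vol(K_{\s\setminus i})\big)
\ge\tfrac12\,\E|X|,
$$
where we used that $\s$ is good. Place a cut of width $3\g$ between any
two consecutive lattice levels in $[-1-\g,1+\g]$. There are at most
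$2k/\g$ such cuts. The points of $X$ meet none of them and have distinct
sign vectors, and neighbors differ in exactly one sign.
Lemma \ref{classical}(ii) now gives $k/2\le d$, and then
Lemma \ref{classical}(i) gives $|X|\le(4e/\g)^d$. This proves
\eqref{good}.

Every finite set has a good subset with at least as large a value of
$W$, so $W$ is bounded by \eqref{good}. Fix a good set $\s$ with
$W(\s)\ge\frac12\sup W$, and let $k=|\s|$. Tile $\R^\s$ by cubes of side
$\g$. The cubes that intersect $P_\s A$ lie in $K_\s$, so by
\eqref{good} there are at most $(36e/\g)^d$ of them. It remains to show
that, for each such cube $z+[0,\g]^\s$, the convex class
$$
G=\big\{f\in A:\ P_\s f\in z+[0,\g]^\s\big\}
$$
is covered by $C^d$ balls of radius $t$.

Suppose that $G$ $s$-shatters a set $\tau$ of size $l\ge1$, where
$s>\g$. Then $l\le d$, the sets $\s$ and $\tau$ are disjoint, and
$P_\tau G$ contains a cube $Q$ of side $s$. Hence
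$K_{\s\cup\tau}\supset\{z\}\times Q$, and for $0<\theta<1$,
$$
K_{\s\cup\tau}\supset(1-\theta)K_{\s\cup\tau}+\theta\,(\{z\}\times Q).
$$
The set on the right projects onto $(1-\theta)K_\s+\theta z$, and each
of its fibers contains a cube of side $\theta s$. Therefore
$$
2\ge\frac{W(\s\cup\tau)}{W(\s)}
\ge(1-\theta)^k\Big(\frac{\theta s}{6\g}\Big)^l.
$$
Take $\theta=l/(l+2d)\ge l/(3d)$. Then
$(1-\theta)^k\ge(1+\frac l{2d})^{-2d}\ge e^{-l}$, and so
$l\le36e\,d\g/s$. We conclude that
$$
\int_\g^\infty\vc(G,s)\,\frac{ds}s\le36e\,d,
$$
and Theorem \ref{scales} with $\delta=1$ gives
$N(G,t,L_p(\mu))\le C^d$.
\end{proof}

{\small
\begin{thebibliography}{AMMSW}

\bibitem[AMMSW]{AMMSW} S. Aiyer, Y. Mansour, S. Moran, H. Shao,
T. Waknine, {\em Scale-sensitive shattering: learnability and
evaluability at optimal scale}, arXiv:2605.13684 (2026).

\bibitem[ABCH]{ABCH} N. Alon, S. Ben-David, N. Cesa-Bianchi,
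D. Haussler, {\em Scale-sensitive dimensions, uniform convergence, and
learnability}, J. ACM 44 (1997), 615--631.

\bibitem[AHHM]{AHHM} N. Alon, S. Hanneke, R. Holzman, S. Moran,
{\em A theory of PAC learnability of partial concept classes},
Proc. FOCS 2021, 658--671.

\bibitem[AHMW]{AHMW} N. Alon, S. Hanneke, S. Moran, T. Waknine,
{\em Uniform convergence at optimal rate and scale},
arXiv:2610.24336 (2026).

\bibitem[BL]{BL} P. Bartlett, P. Long, {\em Prediction, learning,
uniform convergence, and scale-sensitive dimensions},
J. Comput. System Sci. 56 (1998), 174--190.

\bibitem[Ch]{Ch} B. Chazelle, {\em A note on Haussler's packing lemma},
manuscript, 1992.

\bibitem[Du]{Du} R. M. Dudley, {\em Central limit theorems for empirical
measures}, Ann. Probab. 6 (1978), 899--929.

\bibitem[Han]{Han} S. Hanneke, {\em Activized learning: transforming
passive to active with improved label complexity},
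J. Mach. Learn. Res. 13 (2012), 1469--1587.

\bibitem[Ha]{Ha} D. Haussler, {\em Sphere packing numbers for subsets of
the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension},
J. Combin. Theory Ser. A 69 (1995), 217--232.

\bibitem[HLW]{HLW} D. Haussler, N. Littlestone, M. Warmuth,
{\em Predicting $\{0,1\}$-functions on randomly drawn points},
Inform. and Comput. 115 (1994), 248--292.

\bibitem[LP]{LP} G. Last, M. Penrose, {\em Lectures on the Poisson
Process}, Cambridge University Press, 2017.

\bibitem[LT]{LT} M. Ledoux, M. Talagrand, {\em Probability in Banach
Spaces}, Springer, 1991.

\bibitem[MV]{MV} S. Mendelson, R. Vershynin, {\em Entropy and the
combinatorial dimension}, Invent. Math. 152 (2003), 37--55.

\bibitem[Pa]{Pa} A. Pajor, {\em Sous-espaces $\ell_1^n$ des espaces de
Banach}, Hermann, 1985.

\bibitem[RS]{RS} C. A. Rogers, G. C. Shephard, {\em Convex bodies
associated with a given convex body}, J. London Math. Soc. 33 (1958),
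270--281.

\bibitem[RV]{RV} M. Rudelson, R. Vershynin, {\em Combinatorics of random
processes and sections of convex bodies}, Ann. of Math. 164 (2006),
603--648.

\bibitem[Sa]{Sa} N. Sauer, {\em On the density of families of sets},
J. Combin. Theory Ser. A 13 (1972), 145--147.

\bibitem[ST]{ST} S. Shao, D. Tao, {\em A sharp dynamic Haussler lemma},
arXiv:2610.29898 (2026).

\bibitem[T]{T} M. Talagrand, {\em Type, infratype and the Elton-Pajor
theorem}, Invent. Math. 107 (1992), 41--59.

\end{thebibliography}
}

\end{document}
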